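\documentclass[aps,prx,onecolumn,11pt,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\sH}{{\mathsf H}}

\begin{document}

\title{Counting long-range cat states in the strongly disordered Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization of the random-field Heisenberg chain has revealed rare pairs of cat eigenstates that correlate spins across the whole sample. We prove how their number depends on the disorder strength $h$. On a ring of any fixed even length $L\ge6$, the mean number of cat pairs connecting two spins at distance $r$ decays as $h^{-\lfloor r/2\rfloor-1}$ at large $h$. The upper and lower bounds match up to a constant for odd $r$ and up to logarithms for even $r$. System-wide cats thus decay roughly as $h^{-L/4}$, with half the exponent of single-particle resonance counting. For odd $r$ we also obtain the asymptotic amplitude and the microscopic structure. The cats live on chains of resonant dimers described by a mixed-field Ising model, their gap has a limiting distribution independent of $h$, and two-spin Bell pairs form a vanishing fraction of them. The proofs assume neither localization nor any property of the level statistics.
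\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Strong disorder can prevent an interacting quantum chain from reaching equilibrium, a phenomenon known as many-body localization (MBL)~\cite{baa,review}. Its stability is decided by rare events, which typical eigenstates do not reveal. Two kinds have been studied most: avalanches seeded by weakly disordered regions~\cite{avalanche}, and resonances between spin configurations that differ over a long distance~\cite{gopal,kjall,resmodels,morningstar}. This paper concerns the second kind.

\subsection{Long-range resonances}

Following a study of system-wide correlations~\cite{colbois}, Laflorencie, Colbois and Alet~\cite{cats} counted the eigenstates of the random-field Heisenberg ring that have an ${\cal O}(1)$ connected $zz$ correlation at distance $L/2$. For $L\le18$, their mean number $N^z_\star$ grows with $L$ up to the surprisingly large disorder $h\approx20$--$25$. These eigenstates were identified as cat pairs, made of two orthogonal superpositions of the same two basis states. Such pairs have since been found in quasiperiodic chains~\cite{padhan} and characterized through their fermionic magic~\cite{falcao}. Other recent work addresses charge-transporting resonances~\cite{jiang} and resonance proliferation~\cite{vanoni}.

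These results rest on numerics or effective models, and to our knowledge the disorder dependence of the number of cats has not been derived. Simple estimates charge one power of $1/h$ per site. This is the price, up to logarithms, of a Mott pair~\cite{mott}, and also of a cluster of sites with nearly equal fields~\cite{haldar}. On the rigorous side, MBL has been proved under a level-spacing assumption or for special disorder distributions~\cite{imbrie,borgnia,lla}, and unconditionally on rare samples free of resonances~\cite{deroeck}. These works exclude resonances or bound their probability from above. They do not give a sharp count.

\subsection{Main results}

\noindent{\it Setup---}We consider a ring of even length $L\ge6$ with
\begin{equation}
\cH=\sum_{i=0}^{L-1}\bigl({\bf S}_i\cdot{\bf S}_{i+1}+h_iS_i^z\bigr),
\label{eq:H}
\end{equation}
where the $h_i$ are independent and uniform in $[-h,h]$. The spectrum is almost surely simple, because its discriminant is a polynomial in the fields that is nonzero for large generic fields. Eigenvectors are taken real and normalized.

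Fix a distance $2\le r\le L/2$, an angle $\theta_\star\in(0,\pi/2)$ and an accuracy $\eps>0$. Using the ansatz of Ref.~\cite{cats}, we call two eigenstates $\psi_\pm$ a \emph{cat pair} if, for suitable overall signs,
\begin{equation}
\bigl\|\psi_+-\cos\tfrac\theta2\,\alpha-\sin\tfrac\theta2\,\beta\bigr\|\le\eps,
\qquad
\bigl\|\psi_--\sin\tfrac\theta2\,\alpha+\cos\tfrac\theta2\,\beta\bigr\|\le\eps .
\label{eq:cat}
\end{equation}
Here $\theta\in[\theta_\star,\pi-\theta_\star]$, and $\alpha,\beta$ are $S^z$ basis states that differ at both sites $0$ and $r$. They may also differ at any other sites. Both eigenstates have a connected correlation $|C^{zz}_{0r}|=\frac14\sin^2\theta+{\cal O}(\eps)$.

We write $\delta$ for the energy gap of a pair, and $N_{\rm cat}$ for the mean number of pairs in the whole $S^z_{\rm tot}=0$ spectrum. Constants $c,C>0$ may depend on $L$, $\theta_\star$ and $\eps$, but not on $h$. Throughout,
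\begin{equation}
\nu=\lfloor r/2\rfloor+1 .
\end{equation}

\noindent{\it Number of cat pairs---}The first result fixes the power of $h$ for every size and distance.

\begin{theorem}
\label{th:count}
There is $\eps_0=\eps_0(L,\theta_\star)>0$ such that, for every $\eps\le\eps_0$ and all sufficiently large $h$,
\begin{equation}
c\,h^{-\nu}\le N_{\rm cat}\le C\,h^{-\nu}\times
\begin{cases}1,& r\text{ odd},\\ (\ln h)^{L+1},& r\text{ even}.\end{cases}
\label{eq:count}
\end{equation}
Uniformly in $\delta_0\in(0,\frac12]$, the pairs with $\delta\le\delta_0$ contribute at most
\begin{equation}
C\,h^{-(r+1)/2}\,\delta_0^{1/2}\,|\ln\delta_0|^{L}.
\label{eq:tail}
\end{equation}
\end{theorem}

For system-wide cats the exponent is $\lfloor L/4\rfloor+1$. For any correlation threshold $C_\star<1/4$, choosing $\sin^2\theta_\star>4C_\star$ and $\eps$ small also gives $N_\star^z\ge c\,h^{-\lfloor L/4\rfloor-1}$.

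\medskip
\noindent{\it Chains of resonant dimers---}Two neighboring sites have nearly equal fields with probability ${\cal O}(1/h)$, and their states $\uparrow\downarrow$ and $\downarrow\uparrow$ then form a pseudospin. Adjacent pseudospins interact through the Ising term even if their mean fields are very different. A single tuning therefore covers two sites. Interacting resonant pairs are a familiar idea for systems with long-range couplings~\cite{burin}. Here they lead to the mixed-field Ising chain
\begin{equation}
H_\nu(u)=\sum_{k=1}^{\nu}\Bigl(u_kn_k+\tfrac12\hat\sigma^x_k\Bigr)-\sum_{k=1}^{\nu-1}n_kn_{k+1},
\label{eq:ising}
\end{equation}
where $n_k\in\{0,1\}$ and $\hat\sigma_k^x$ flips $n_k$. Define its cat pairs by Eq.~\eqref{eq:cat}, with $\alpha$ and $\beta$ differing on the first and last pseudospins. Let $I_\nu(\eps)$ be the integral of their number over $u\in\mathbb R^\nu$.

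\begin{theorem}
\label{th:limit}
Let $r$ be odd. For all but countably many $\eps\le\eps_0$, one has $0<I_\nu(\eps)<\infty$ and
\begin{equation}
\lim_{h\to\infty}\,(2h)^{\nu}N_{\rm cat}=q\binom{L-2\nu}{L/2-\nu}I_\nu(\eps),
\label{eq:limit}
\end{equation}
where $q=2$ if $r=L/2$ and $q=1$ otherwise. The joint distribution of the gap and of the set of flipped spins converges weakly to that of the cat pairs of Eq.~\eqref{eq:ising}, weighted by ${\rm d}u$. The pseudospins stand for the dimers that tile a shortest arc from $0$ to $r$.
\end{theorem}

\noindent{\it Outline---}The main task is to show that no other mechanism beats the dimer chain, including those built from many nested resonances with tiny gaps. Section~\ref{sec:stat} reduces this upper bound to an estimate on tunneling, which is proved in Sec.~\ref{sec:tunnel}. The lower bound and Theorem~\ref{th:limit} are proved in Sec.~\ref{sec:anatomy}. All statements concern $h\to\infty$ at fixed $L$. Section~\ref{sec:disc} discusses their scope and compares them with published data.

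\section{Statistics of long-range cat pairs}
\label{sec:stat}

We set $\lambda=1/h$ and $x_i=h_i/h$, and work in the full Hilbert space with
\begin{equation}
\sH=\cH/h=\sum_ix_iS_i^z+\lambda\sum_i{\bf S}_i\cdot{\bf S}_{i+1}.
\end{equation}
We always take $\eps\le\frac14\sin\theta_\star$. Then $|\langle\psi_+|\sigma_0^z|\psi_-\rangle|\ge\frac12\sin\theta_\star$. Since $\|[\cH,\sigma^z_0]\|\le2$, every cat pair has
\begin{equation}
\delta\le4/\sin\theta_\star .
\label{eq:gapmax}
\end{equation}

We use three standard facts~\cite{bcr,kato}. Recall that any set defined by polynomial inequalities and quantifiers over real variables is semialgebraic.
\begin{enumerate}
\item[(F1)] \emph{Curve selection.} A point in the closure of a semialgebraic set is the value at $\tau=0$ of a real analytic curve that lies in the set for small $\tau>0$.
\item[(F2)] \emph{Uniform finiteness.} The fibers of a semialgebraic map have a uniformly bounded number of connected components.
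\item[(F3)] \emph{Rellich's theorem.} A real symmetric matrix that is analytic in $\tau$ has analytic eigenvalues and an analytic orthonormal eigenbasis.
\end{enumerate}

\subsection{Fine tuning and its probability}

Let $P$ project onto a block of consecutive levels of $\sH$, with mean energy $\bar E$. We call the matrix elements of $(\sH-\bar E)P$ in the $S^z$ basis \emph{test functions}. There are finitely many of them. On the set where the spectrum is simple, they are analytic and semialgebraic in $(x,\lambda)$. We measure how finely a sample is tuned by
\begin{equation}
J(x,\lambda,\delta)=\max\frac{\bigl|\det\bigl(\partial f_l/\partial x_{i_{l'}}\bigr)_{l,l'=1}^k\bigr|}{\prod_{l=1}^k\bigl(|f_l|+\lambda\delta\bigr)} .
\label{eq:J}
\end{equation}
The maximum runs over $1\le k\le L$, over $k$ coordinates, and over $k$ test functions with $|f_l|\le\lambda/(\eps\delta)$. We put $J=0$ if there is no such function. The following statement is deterministic.

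\begin{proposition}
\label{pr:J}
There is $\eps_0>0$ such that, whenever $0<\lambda\le\eps\le\eps_0$, every sample with a simple spectrum and a cat pair of gap $\delta$ satisfies
\begin{equation}
J(x,\lambda,\delta)\ge\eps\,\max\bigl\{\lambda^{-\nu},\ \lambda^{-(r+1)/2}\delta^{-1/2}\bigr\}.
\label{eq:Jlower}
\end{equation}
\end{proposition}

Let us first deduce the upper bounds of Theorem~\ref{th:count}. Fix $\lambda$, $\delta$, and one choice of functions and coordinates in Eq.~\eqref{eq:J}. Integrate over these $k$ coordinates with the others frozen, changing variables to $(f_1,\dots,f_k)$. Preimages with nonzero Jacobian are isolated, so by (F2) their number is bounded uniformly in $\lambda$ and in the frozen coordinates. Each $f_l$ then contributes a factor $2\ln[1+1/(\eps\delta^2)]$. Summing over the finitely many choices gives
\begin{equation}
\int_{[-1,1]^L}J(x,\lambda,\delta)\,{\rm d}x\le C\,(1+|\ln\delta|)^L .
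\end{equation}

Since $J$ is nonincreasing in $\delta$, Proposition~\ref{pr:J} and Markov's inequality bound the probability of a cat pair with $2^{-n}<\delta\le2^{1-n}$ by
\begin{equation}
C\,(1+|n|)^L\min\bigl\{h^{-\nu},\ h^{-(r+1)/2}\,2^{-n/2}\bigr\}.
\label{eq:dyadic}
\end{equation}
A sample has at most $4^L$ pairs, and $n$ is bounded below by Eq.~\eqref{eq:gapmax}. Summing the second entry of the minimum over $n$ gives Eq.~\eqref{eq:tail}, and the upper bound in Eq.~\eqref{eq:count} for odd $r$. For even $r$, use the first entry when $2^n\le h$ and the second otherwise.

\subsection{Reduction to a one-parameter family}

Suppose that Proposition~\ref{pr:J} is false. The triples $(x,\lambda,\eps)$ with $0<\lambda\le\eps$ that have a simple spectrum and a cat pair violating Eq.~\eqref{eq:Jlower} form a bounded semialgebraic set. On this set $\eps$ takes arbitrarily small values. This remains true after suitably fixing $\alpha$, $\beta$ and the positions of the two levels in the spectrum, as there are finitely many choices.

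By (F1), there is an analytic curve of violating triples with $\eps(\tau)\to0$ as $\tau\to0$. Along it,
\begin{equation}
\lambda\asymp\tau^m,\qquad\lambda\delta\asymp\tau^j,
\end{equation}
with integers $1\le m\le j$, by Eq.~\eqref{eq:gapmax}. We shall reach a contradiction by showing that
\begin{equation}
J\ge{\rm const}\times\tau^{-\max\{m\nu,\,(mr+j)/2\}},
\label{eq:goal}
\end{equation}
where the positive constant may depend on the curve.

Take analytic eigenvalues $E_n(\tau)$ and eigenvectors of $\sH$ from (F3), and let $E_+$ be the eigenvalue of $\psi_+$. For an integer $0\le e\le j$, let $\cS_e(\tau)$ be the span of the eigenvectors with $E_n-E_+={\cal O}(\tau^e)$, and let $P_e(\tau)$ be its projector. For small $\tau>0$ these levels are consecutive. The limits $\cS_e=\cS_e(0)$ decrease with $e$, and $\cS_0$ is the whole space.

At $\tau=0$, Eq.~\eqref{eq:cat} holds with $\eps=0$, so $\alpha,\beta\in\cS_j$. We define
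\begin{equation}
\cV_e=\cS_e\cap\alpha^\perp,\qquad D_e=\lim_{\tau\to0}\tau^{-e}(\sH-E_+)P_e(\tau).
\end{equation}
The space $\cV_e$ consists of the excitations of $\alpha$ whose frequency is ${\cal O}(\tau^e)$. The symmetric operators $D_e$ satisfy
\begin{equation}
\ker D_e|_{\cS_e}=\cS_{e+1}\ni\alpha\quad(e<j),
\qquad
D_j\alpha\in{\rm span}\{\alpha,\beta\},\quad\langle\beta|D_j|\alpha\rangle\ne0 .
\label{eq:D}
\end{equation}
Indeed, $D_j$ annihilates $\psi_+(0)$ and has a nonzero eigenvalue on $\psi_-(0)$, while $\sin\theta\neq0$.

\subsection{Endpoints of slow excitations}

Define the \emph{position} of a site as its distance from site $0$ on the ring. A nonzero vector $\xi\perp\alpha$ is a combination of basis states obtained from $\alpha$ by flipping spins. Its \emph{hull} is the smallest interval containing the positions of all spins flipped in at least one of these states.

Let ${\cal L}_e$ and ${\cal R}_e$ be the sets of left and right endpoints of the hulls of nonzero vectors in $\cV_e$. Both sets decrease with $e$, and both contain all positions when $e=0$. For integer positions $c$ and $a<b$, put
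\begin{equation}
\kappa_c=\max\{e\le j:\ c\in{\cal L}_e\cup{\cal R}_e\},
\qquad
\phi(a,b)=m(b-a)-\sum_{a<c<b}\kappa_c .
\end{equation}

\begin{proposition}
\label{pr:tunnel}
For all integers $0\le a<b\le r$, one has $\phi(a,b)\le j$.
\end{proposition}

In words, each bond crossed reduces the tunneling amplitude by a factor $\lambda$. Small denominators can compensate for this only at the endpoints of slow excitations, and only once per endpoint. The proof is given in Sec.~\ref{sec:tunnel}. We use the cases $[a,b]=[0,r]$ and $[a,b]=[c-1,c+1]$:
\begin{equation}
\sum_{0<c<r}\kappa_c\ge mr-j,\qquad\kappa_c\ge2m-j\quad(0<c<r).
\label{eq:kappa}
\end{equation}

\subsection{Counting independent constraints}

Let ${\cal G}_e\subset\mathbb R^L$ be the space of vectors $({\rm tr}\,AS_i^z)_i$, where $A$ is symmetric, traceless and supported on $\cS_e$. These spaces decrease with $e$.

For a unit vector $\xi\in\cV_e$, the choice $A=|\xi\rangle\langle\xi|-|\alpha\rangle\langle\alpha|$ gives a vector whose $i$th entry is, up to sign, the probability that spin $i$ is flipped in $\xi$. Such vectors are linearly independent if their right endpoints are distinct. The same is true for left endpoints. Hence $\dim{\cal G}_e\ge\max\{|{\cal L}_e|,|{\cal R}_e|\}$.

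Let $M(e)$ be the number of positions $0<c<r$ with $\kappa_c\ge e$. The vector $\beta\in\cV_e$ supplies two further endpoints, one at $0$ and one at or beyond $r$. Therefore
\begin{equation}
\dim{\cal G}_e\ge1+\lceil M(e)/2\rceil .
\label{eq:dim}
\end{equation}
This is where the factor $1/2$ in the exponent arises.

Now consider the test functions of the block $P=P_e(\tau)$ with $e\ge1$. They are ${\cal O}(\tau^e)$. Differentiating with respect to $x_i$, and writing the result in the eigenbasis, we find
\begin{equation}
\frac{\partial}{\partial x_i}\bigl[(\sH-\bar E)P\bigr]=PS_i^zP-\frac{{\rm tr}\,PS_i^z}{{\rm tr}\,P}\,P
+\sum_{n\in P,\ n'\notin P}\frac{E_n-\bar E}{E_n-E_{n'}}\Bigl(|n\rangle\langle n|S^z_i|n'\rangle\langle n'|+{\rm h.c.}\Bigr).
\end{equation}
The last sum is ${\cal O}(\tau)$. Thus the gradients of these test functions converge as $\tau\to0$, and their limits span ${\cal G}_e$.

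Set $e_0=\max\{1,2m-j\}$. Going down from $e=j$ to $e=e_0$, select test functions of $P_e$ whose limiting gradients complete those already selected to a basis of ${\cal G}_e$. This gives functions $f_l={\cal O}(\tau^{e_l})$ with $e_0\le e_l\le j$, and one of their Jacobian minors has a nonzero limit.

These functions are allowed in Eq.~\eqref{eq:J} for small $\tau$, because $\lambda/\delta\asymp\tau^{2m-j}$ and $\eps\to0$. They also satisfy $|f_l|+\lambda\delta={\cal O}(\tau^{e_l})$. It follows that $J\ge{\rm const}\times\tau^{-\sum_le_l}$.

By the second bound in Eq.~\eqref{eq:kappa}, $M(e)=r-1$ for $e\le2m-j$. In particular $M(\max\{e,e_0\})=M(e)$ for $e\ge1$. Equation~\eqref{eq:dim} and the first bound in Eq.~\eqref{eq:kappa} now give
\begin{equation}
\sum_le_l=\sum_{e=1}^j\dim{\cal G}_{\max\{e,e_0\}}
\ge j+\sum_{e=1}^j\Bigl\lceil\frac{M(e)}2\Bigr\rceil
\ge j+\frac12\sum_{0<c<r}\kappa_c
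\ge\frac{mr+j}2 .
\end{equation}
For odd $r$ this is at least $m\nu$, since $j\ge m$. For even $r$ the number $r-1$ is odd, so the ceilings add at least $\frac12\max\{0,2m-j\}$. The total is then at least $m(r+2)/2=m\nu$. This proves Eq.~\eqref{eq:goal} and hence Proposition~\ref{pr:J}.

\section{Tunneling between the two components of a cat}
\label{sec:tunnel}

We now prove Proposition~\ref{pr:tunnel}. Ordinary perturbation theory contains disconnected terms, in which the two ends of the cat flip independently, and these cancel only after summation. The exponential parametrization of coupled-cluster theory~\cite{cc} removes them from the start. We combine it with a successive elimination of fast modes, in the spirit of Kato's reduction process~\cite{kato}.

\subsection{Cluster amplitudes}
\label{sec:cc}

Let $\gamma_i$ be the raising or lowering operator that flips spin $i$ away from its value in $\alpha$. These operators commute, and $\gamma_i^2=0$. We identify the monomial $\gamma_X=\prod_{i\in X}\gamma_i$ with the basis state $\gamma_X\alpha$. The Hilbert space then becomes a commutative algebra with unit $\alpha$. Every $\psi$ with $\langle\alpha|\psi\rangle=1$ equals ${\rm e}^t$ for a unique $t\in\cV_0$. The projector $n_i$ onto a flipped spin $i$ obeys the Leibniz rule in this algebra.

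Let $\Pi_e$ be the orthogonal projector onto $\cV_e$. By the implicit function theorem, $y=\Pi_e\ln\psi$ is a coordinate near $\alpha$ on the set $\{\psi\in\cS_e(\tau):\langle\alpha|\psi\rangle=1\}$, and $\psi$ is analytic in $(\tau,y)$ near $(0,0)$.

The auxiliary flow $\dot\psi=\sH\psi$, taken at fixed $\tau$ and up to normalization, preserves $\cS_e(\tau)$. In the coordinate $y$ it reads
\begin{equation}
\dot y=\tau^eg_e(\tau,y),\qquad g_e=\tau^{-e}\,\Pi_e\bigl[\psi^{-1}\cdot(\sH-E_+)\psi\bigr],
\label{eq:flow}
\end{equation}
where the product and the inverse are those of the algebra. The function $g_e$ is analytic near $(0,0)$, by the definition of $\cS_e(\tau)$. At $\tau=0$ we have $\psi=\alpha+y+{\cal O}(y^2)$, so Eq.~\eqref{eq:D} gives
\begin{equation}
g_e(0,y)=D_ey+{\cal O}(y^2)\quad(e<j),\qquad g_j(0,0)=\langle\beta|D_j|\alpha\rangle\,\beta\ne0 .
\label{eq:leading}
\end{equation}

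\subsection{The cost of crossing an interval}

A \emph{link} is an interval $[c,c+1]$ between consecutive positions. Take nonzero vectors $\eta,\xi_1,\dots,\xi_k\in\cV_e$ with $k\ge0$, viewed as one output and $k$ inputs. Their \emph{span} is the smallest interval containing all their hulls. A link of the span is \emph{uncovered} if it lies in none of the input hulls. We define
\begin{equation}
w_e(\eta;\xi_1,\dots,\xi_k)=\max\sum_{[a,b]}\bigl[\phi(a,b)-e\bigr].
\label{eq:w}
\end{equation}
The maximum runs over families of intervals with disjoint interiors, each made of uncovered links. The empty family is allowed, so $w_e\ge0$.

If $c$ is an endpoint of the hull of a vector in $\cV_e$, then $\kappa_c\ge e$. For $a<c<b$ this implies
\begin{equation}
\phi(a,b)-e\le[\phi(a,c)-e]+[\phi(c,b)-e].
\label{eq:cut}
\end{equation}
Cutting an interval at such a point therefore cannot decrease the sum in Eq.~\eqref{eq:w}.

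We say that a $k$-linear map $T:\cV_e^k\to\cV_e$ has \emph{cost at most $p$ at stage $e$} if, for all nonzero inputs, $T(\xi_1,\dots,\xi_k)$ is a sum of nonzero vectors $\eta\in\cV_e$ with $w_e(\eta;\xi_1,\dots,\xi_k)\le p$. The sum may be empty. This property is preserved by linear combinations and by permutations of the inputs.

\begin{lemma}
\label{le:glue}
(i) For nonzero vectors in $\cV_e$ and $0\le l\le k$,
\begin{equation}
w_e(\eta;\xi_1,\dots,\xi_k)\le w_e(\eta';\xi_1,\dots,\xi_l)+w_e(\eta;\eta',\xi_{l+1},\dots,\xi_k).
\label{eq:glue}
\end{equation}
Hence costs at most add when one multilinear map is inserted into another.

(ii) If $T$ is linear with cost zero and $T\eta\neq0$, then $w_e(T\eta;\eta)=0$.
\end{lemma}

\begin{proof}
(i) Let $A'$ and $A''$ be the spans in the two terms on the right. Both contain the hull of $\eta'$. Their union is thus an interval containing the span on the left. Take a maximizing family for the left side and cut it at the endpoints of $A'$, using Eq.~\eqref{eq:cut}. The pieces inside $A'$ are uncovered for the first term. The other pieces lie in $A''$ and contain no link of the hull of $\eta'$, so they are uncovered for the second term.

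(ii) Write $T\eta=\sum_l\eta_l$ with $w_e(\eta_l;\eta)=0$. The uncovered links to the left of the hull of $\eta$ are also uncovered for the summand that reaches furthest left. The same holds on the right. By Eq.~\eqref{eq:cut} the two sides can be treated separately, and neither gives a positive contribution.
\end{proof}

\subsection{Elimination of fast modes}

\begin{lemma}
\label{le:rg}
For $0\le e\le j$, the term of $g_e$ of order $p$ in $\tau$ and degree $k$ in $y$ has the form $\tau^pT(y,\dots,y)$, where the $k$-linear map $T$ has cost at most $p$ at stage $e$.
\end{lemma}

\begin{proof}
\emph{Stage $0$.} Here $g_0=\Pi_0[{\rm e}^{-y}\sH{\rm e}^y]$. Since ${\rm e}^{-y}n_i{\rm e}^y=n_iy$, the field terms are linear and diagonal in the $S^z$ basis. They have cost zero.

A bond operator contributes its nested commutators with $y$. On monomial inputs $\gamma_{X_1},\dots,\gamma_{X_k}$, such a commutator vanishes unless every $X_l$ meets the bond, because the inputs commute. Its output flips only sites of the bond and of the $X_l$. At most one link, that of the bond, is therefore uncovered, and $w_0\le m$. General inputs are sums of monomials, and enlarging an input hull creates no uncovered link. So the bond terms have cost at most $m$. They come with the factor $\lambda={\cal O}(\tau^m)$, which proves the claim for $e=0$.

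\emph{From $e<j$ to $e+1$.} Write $g_e=D_ey+\tilde g$ and $g'=\tau g_{e+1}$. In the coordinate $y$, the states of $\cS_{e+1}(\tau)$ form a graph
\[
y=z+W(\tau,z),\qquad z\in\cV_{e+1},\qquad W\in\cV_e\cap\cV_{e+1}^\perp,
\]
with $W(0,z)={\cal O}(z^2)$. This graph is invariant under the flow, and $\dot z=\tau^eg'$ on it. Since $D_ez=0$, invariance means
\[
D_eW+\tilde g(\tau,z+W)=g'+(\partial_zW)\,g'.
\]
Projecting onto the kernel and the range of $D_e$ gives
\begin{equation}
g'=\Pi_{e+1}\,\tilde g(\tau,z+W),\qquad
W=D_e^+\bigl[(\partial_zW)\,g'-\tilde g(\tau,z+W)\bigr],
\label{eq:rec}
\end{equation}
where $D_e^+$ is the pseudoinverse. On $\cV_e$, both $\Pi_{e+1}$ and $D_e^+$ are polynomials in $D_e$. By Eq.~\eqref{eq:leading} and the induction hypothesis, $D_e$ has cost zero, and hence so do they.

Give $\tau$ degree $2$, and give $y$ and $z$ degree $1$. All terms of $\tilde g$, $W$ and $g'$ have degree at least $2$. The degree-$n$ part of each right side in Eq.~\eqref{eq:rec} therefore involves only parts of $W$ and $g'$ of degree less than $n$. Solving recursively, we obtain every Taylor coefficient of $g'$ as a finite linear combination of compositions of Taylor coefficients of $g_e$, followed by $\Pi_{e+1}$. The powers of $\tau$ add under composition, and by Lemma~\ref{le:glue}(i) so do the cost bounds.

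On inputs $\xi_l\in\cV_{e+1}$, a coefficient of $\tau^p$ in $g'$ thus returns a sum of vectors $\Pi_{e+1}\eta$ with $w_e(\eta;\xi_1,\dots,\xi_k)\le p$. By both parts of Lemma~\ref{le:glue}, each nonzero $\Pi_{e+1}\eta\in\cV_{e+1}$ obeys the same bound. Only $p\ge1$ occurs in $g'$, and Eq.~\eqref{eq:w} gives
\[
w_{e+1}\le\max\{0,w_e-1\}\le p-1 .
\]
This is the claim for $g_{e+1}=g'/\tau$.
\end{proof}

Apply Lemma~\ref{le:rg} with $e=j$ and $p=k=0$. By Eq.~\eqref{eq:leading}, $\beta$ is a sum of vectors $\eta$ with $w_j(\eta)=0$. One of them has a nonzero component on $\beta$, so its hull contains $[0,r]$. As there are no inputs, all links of this hull are uncovered. Hence $\phi(a,b)-j\le0$ for every $[a,b]\subset[0,r]$. This proves Proposition~\ref{pr:tunnel} and completes the upper bounds.

\section{Anatomy of the dominant cat states}
\label{sec:anatomy}

\subsection{The dimer chain}
\label{sec:dimer}

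Group the sites $0,\dots,2\nu-1$ into $\nu$ dimers $(2k-2,2k-1)$. Sites $0$ and $r$ belong to the first and last dimer, and at least two spectator sites remain. Write
\[
h_{2k-2}=hv_k+d_k,\qquad h_{2k-1}=hv_k
\]
on the dimers, and $h_i=hv'_i$ on the spectators. The disorder measure becomes $(2h)^{-\nu}{\rm d}d$ times the uniform law of $(v,v')$, restricted to $|hv_k+d_k|\le h$. At fixed $(d,v,v')$ with $|v_k|<1$, this restriction holds for large $h$.

In these variables $\cH=hH^{(0)}+H^{(1)}$, with $H^{(0)}$ and $H^{(1)}$ independent of $h$. For almost every $(v,v')$, the eigenspaces of $H^{(0)}$ are the sectors with fixed magnetization on each dimer and each spectator. For almost every $d$, the compression of $H^{(1)}$ to each sector has a simple spectrum, by the discriminant argument of Sec.~\ref{sec:intro}. Degenerate perturbation theory~\cite{kato} then shows that the eigenvectors of $\cH$ converge to those of the compressions as $h\to\infty$. Energy differences converge within a sector and diverge between sectors.

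Consider a sector in which every dimer has zero magnetization. Set $n_k=0$ for $\uparrow\downarrow$ and $n_k=1$ for $\downarrow\uparrow$. The exchange inside dimer $k$ gives $\frac12\hat\sigma_k^x-\frac14$. The bond between two dimers gives $(n_k-\frac12)(\frac12-n_{k+1})$. The compression is therefore $H_\nu(u)$ up to a constant, with $u_k=-d_k$ plus a shift that depends only on the spectator spins. The shift disappears on integration over $d$.

There are $\binom{L-2\nu}{L/2-\nu}$ such sectors with $S^z_{\rm tot}=0$. Let $I_\nu^<$ be defined as $I_\nu$, but with strict inequalities in Eq.~\eqref{eq:cat}. Fatou's lemma gives, for either parity of $r$,
\begin{equation}
\liminf_{h\to\infty}\,(2h)^\nu N_{\rm cat}\ge\binom{L-2\nu}{L/2-\nu}I^<_\nu(\eps).
\label{eq:fatou}
\end{equation}

\subsection{Existence of cat pairs}

The lower bound in Theorem~\ref{th:count} follows from Eq.~\eqref{eq:fatou} and the next lemma.

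\begin{lemma}
\label{le:pos}
For every $\nu\ge2$ and $\eps>0$, one has $I_\nu^<(\eps)>0$.
\end{lemma}

\begin{proof}
\emph{Choice of fields.} For $U\in\mathbb R^\nu$ write $U_X=\sum_{k\in X}U_k$, and let $\Omega=\{1,\dots,\nu\}$. For intervals of pseudospins define recursively
\begin{equation}
F_{[a,b]}=\frac{Q_{[a,b]}}{U_{[a,b]}},\qquad Q_{[a,a]}=1,\qquad
Q_{[a,b]}=\sum_{c=a}^{b-1}F_{[a,c]}F_{[c+1,b]} .
\end{equation}
We claim that $Q_{[1,\nu]}$ does not vanish identically on the hyperplane $U_\Omega=0$. For $\nu=2$ it equals $-1/U_1^2$ there. For $\nu\geq3$, the term $c=1$ equals $-Q_{[2,\nu]}/U_1^2$, while the other terms have at most a simple pole at $U_1=0$. The double pole is present by induction, since $U_{[2,\nu]}=0$ when $U_1=0$. This proves the claim.

We can therefore fix $U$ with $U_\Omega=0$, with $Q_\Omega\neq0$, and with $U_X\ne0$ for every nonempty $X\ne\Omega$. Replace $U_\nu$ by $U_\nu+\zeta$, where $|\zeta|\le\zeta_0$ and $\zeta_0$ is small, and consider $\rho H_\nu(U/\rho)$ for small $\rho>0$. It has an isolated doublet within ${\cal O}(\rho)$ of the span of the empty and full configurations.

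The lower state of the doublet is nearly empty at $\zeta=\zeta_0$ and nearly full at $\zeta=-\zeta_0$. If the two levels do not cross in between, the two weights are equal at some $\zeta$. At that point Eq.~\eqref{eq:cat} holds with $\theta=\pi/2$ and an error ${\cal O}(\rho)$. For small $\rho$ it then holds strictly on an open set of fields, as required.

\emph{Absence of a crossing.} Suppose that crossings occur along a sequence $\rho\to0$. They must have $\zeta={\cal O}(\rho)$. Use the algebra of Sec.~\ref{sec:cc} for the pseudospins, with the empty configuration as unit. The degenerate doublet contains an eigenvector ${\rm e}^t$ with $t=\sum_Xt_X\gamma_X={\cal O}(\rho)$ and $t_\Omega=0$. Indeed, $t_\Omega$ equals the amplitude of the full configuration up to ${\cal O}(\rho)$, and this amplitude can be varied freely.

Let $\partial_k$ be the adjoint of $\gamma_k$. The eigenvalue equation states that
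\begin{equation}
\sum_kU_kn_kt+\frac\rho2\sum_k\bigl[\gamma_k+\partial_kt-\gamma_k(\partial_kt)^2\bigr]
-\rho\sum_k\bigl[n_kn_{k+1}t+(n_kt)(n_{k+1}t)\bigr]
\label{eq:ccising}
\end{equation}
has no component on $\gamma_X$ for any $X\ne\emptyset$.

Give $t_X$ the weight $\omega(X)=|X|+\max X-\min X$, and give $\rho$ the weight $1$. In the equation for $X$, every term has weight at least $\omega(X)$. Apart from $U_Xt_X$, equality holds only for the source $\rho\gamma_k/2$ and for the products $\rho\,t_Yt_Z$ with $\max Y=k$ and $\min Z=k+1$.

For $X\ne\Omega$ we can divide by $U_X$. Starting from $t={\cal O}(\rho)$, each substitution gains one power of $\rho$ until $t_X={\cal O}(\rho^{\omega(X)})$. For intervals $X\ne\Omega$, the leading terms are
\[
t_X=(-\tfrac12)^{|X|}\rho^{2|X|-1}\bigl[F_X+{\cal O}(\rho)\bigr].
\]
Since $t_\Omega=0$, the equation for $X=\Omega$ reduces to $Q_\Omega={\cal O}(\rho)$. This contradicts the choice of $U$.
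\end{proof}

\subsection{Dimers dominate at odd distance}

We first note a dynamical property of any cat pair. On the doublet, both $\sigma_0^z$ and $\sigma_r^z$ act, up to a sign and an error ${\cal O}(\eps)$, as a Pauli matrix at angle $\theta$ from the energy axis. After a time $\pi/(2\delta)$ this matrix has precessed by a quarter turn. Reducing $\eps_0$ if necessary, we get
\begin{equation}
\bigl\|[\sigma_0^z(\pi/2\delta),\sigma_r^z]\bigr\|\ge2\sqrt{1-\cos^4\theta}-{\cal O}(\eps)\ge\sin\theta_\star .
\label{eq:comm}
\end{equation}

Now consider the two arcs from $0$ to $r$, endpoints included. Suppose that each contains a site whose $\sigma^z$ is conserved. Then the commutator vanishes at all times. This is clear if one of these sites is $0$ or $r$. Otherwise the two conserved spins split the ring into independently evolving parts.

\begin{lemma}
\label{le:cover}
For every $\delta_0>0$ there is $R$, independent of the fields, with the following property. If a sample has a cat pair with $\delta\ge\delta_0$, then every site of one of the two arcs belongs to a bond with $|h_i-h_{i+1}|\le R$.
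\end{lemma}

\begin{proof}
Call these bonds resonant. Let $\cH'$ be $\cH$ without the flip-flop terms of the other bonds, and set
\[
A=\sum_{\text{nonresonant}}\frac{S_i^+S_{i+1}^--S_i^-S_{i+1}^+}{2(h_i-h_{i+1})} .
\]
Then $\|A\|={\cal O}(1/R)$ and $[A,\sum_ih_iS_i^z]=\cH'-\cH$. Hence ${\rm e}^A\cH{\rm e}^{-A}=\cH'+{\cal O}(1/R)$, uniformly in the fields. The commutator in Eq.~\eqref{eq:comm} thus changes by ${\cal O}[(1+1/\delta_0)/R]$ when $\cH$ is replaced by $\cH'$. If each arc has a site in no resonant bond, the commutator vanishes for $\cH'$. For large $R$ this contradicts Eq.~\eqref{eq:comm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Each arc has at least $r+1=2\nu$ sites, so covering it takes at least $\nu$ resonant bonds. Exactly $\nu$ bonds suffice only if they tile one of the $q$ shortest arcs. Samples with more than $\nu$ resonant bonds have probability ${\cal O}[(R/h)^{\nu+1}]$. Up to $o(h^{-\nu})$, the pairs with $\delta\ge\delta_0$ therefore come from the $q$ dimer configurations of Sec.~\ref{sec:dimer}, with all $|d_k|\le R$.

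By Eq.~\eqref{eq:gapmax}, both members of a pair converge into the same sector. This sector cannot contain a polarized dimer, since that dimer and a spectator would give a conserved spin on each arc, contrary to Eq.~\eqref{eq:comm}. The limiting pair is thus a cat pair of $H_\nu(u)$.

The number of pairs is bounded, and so is the range of $d$. The reverse Fatou lemma applies, and together with Eq.~\eqref{eq:tail} it gives
\[
\limsup_{h\to\infty}\,(2h)^\nu N_{\rm cat}\le q\binom{L-2\nu}{L/2-\nu}I_\nu(\eps)+C\,\delta_0^{1/2}|\ln\delta_0|^L .
\]
We then let $\delta_0\to0$.

Conversely, at fixed $R$ two different tilings occur together with probability ${\cal O}(h^{-\nu-1})$. Applying Fatou's lemma to each tiling and letting $R\to\infty$ yields Eq.~\eqref{eq:fatou} with an extra factor $q$. In particular $I^<_\nu(\eps)$ is finite for $\eps\le\eps_0$, by Theorem~\ref{th:count}, and it is positive by Lemma~\ref{le:pos}. It is the left limit of the monotone function $I_\nu$, so the two agree except at countably many $\eps$. This proves Eq.~\eqref{eq:limit}.

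When $I_\nu^<(\eps)=I_\nu(\eps)$, the set of cat pairs converges for almost every $(d,v,v')$, along with their gaps and flipped spins. Weighting each pair by a bounded continuous function of these data and repeating the argument gives the weak convergence.
\end{proof}

\section{Discussion and consequences for the MBL problem}
\label{sec:disc}

\noindent{\it Comparison with published counts---}The caption of the gap histograms in Ref.~\cite{cats} lists the approximate numbers of system-wide cat pairs collected at $h=10$ and $h=20$. Table~\ref{tab:ratio} compares their ratios with $2^\nu$, and with the value $2^{L/2}$ obtained by charging one power of $h$ per site. The ratios follow $2^\nu$. This is only a consistency check. It assumes equal numbers of samples at the two disorder strengths, and the selection of pairs in Ref.~\cite{cats} is looser than Eq.~\eqref{eq:cat}.

\begin{table}[h]
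\begin{tabular}{l|cccccc}
$L$ & 8 & 10 & 12 & 14 & 16 & 18\\ \hline
Ratio of counts in Ref.~\cite{cats} & 6 & 9 & 12 & 14 & 32 & 35\\
$2^{\lfloor L/4\rfloor+1}$ & 8 & 8 & 16 & 16 & 32 & 32\\
$2^{L/2}$ & 16 & 32 & 64 & 128 & 256 & 512
\end{tabular}
\caption{Factor by which the number of system-wide cat pairs drops between $h=10$ and $h=20$.}
\label{tab:ratio}
\end{table}

\noindent{\it Gaps and fluctuating spins---}For odd $r$, Theorem~\ref{th:limit} shows that the cat gap stays of order $h^0$. Measured in units of the bandwidth, it scales as $1/h$, with the same power for all such sizes. This matches the form fitted in Ref.~\cite{cats}, where the decay length is nearly independent of $h$ and only the prefactor decreases.

In the same limit, the fluctuating spins come in adjacent antiparallel pairs along one arc, and they include both end dimers. Their number lies between $4$ and $r+1$. Two-spin Bell pairs, the only cats of the ansatz with a transverse correlation between sites $0$ and $r$, thus form a vanishing fraction. This agrees with the observed dominance of the longitudinal channel.

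\medskip
\noindent{\it The crossing field---}Balancing $2^L$ states against $h^{-L/4}$ gives $h=16$, whereas $h^{-L/2}$ would give $h=4$. This suggests that dimer chains are the reason why $N_\star^z$ grows up to such strong disorder at accessible sizes. The argument is heuristic, because we do not control the growth of $I_\nu$ with $\nu$.

\medskip
\noindent{\it Open points---}Our constants depend on $L$, and $\eps_0$ is not explicit. The theorems therefore do not decide whether the crossing field stays finite as $L\to\infty$. At fixed $h$, fractal thermal inclusions~\cite{griffiths} may eventually dominate disorder averages. In addition, the upper bound concerns cat pairs. For arbitrary strongly correlated eigenstates we have proved only the lower bound, since Eq.~\eqref{eq:dim} uses the fact that the reference state is a basis state.

\section{Summary and conclusions}

We have shown that cat pairs of range $r$ occur in the random-field Heisenberg ring for every even size $L\ge 6$, and that their mean number decays at strong disorder with the exponent $\lfloor r/2\rfloor+1$. The exponent has a geometric origin. Tunneling is enhanced only at the endpoints of slow excitations, and each independent tuning of the fields pays for at most two endpoints. Chains of resonant dimers attain this bound. At odd distance they account for asymptotically all cat pairs, so the number, gaps and flipped spins of these pairs are those of the Ising chain~\eqref{eq:ising}. For system-wide cats this chain has only about $L/4$ sites, which should make the strong-disorder statistics accessible for rings much longer than those diagonalized so far.

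\end{document}
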